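\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Patient Users and the Optimal Block Reward\\ in the Bitcoin Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the dynamic Bitcoin model of \citet{KN} when users are patient, so that a request that misses a block waits for a later one. For any block arrival rate that depends on congestion and is bounded away from zero, the bidding game has exactly one equilibrium, even if bids may depend on the entire history. When miners choose at which congestion levels to operate, the equilibrium remains unique, and we obtain it in closed form as the share of always-operating miners vanishes. If all agents discount at the same rate, a strictly positive constant block reward implements the first best. Under a stationary welfare criterion, by contrast, patience can make the optimal reward negative.
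\end{abstract}

\noindent\textbf{JEL Codes:} D44, G20, L86

\noindent\textbf{Keywords:} Bitcoin, Transaction Fee Bidding, Patient Users, Priority Queue, Block Reward

\section{Introduction}

When buyers name their own prices and service comes at random times, a bid competes with the bids already waiting and with those yet to be placed. The Bitcoin market works in this way. A request that is left out of one block stays in line, so its owner must consider every future block and every future rival.

\citet{KN}, henceforth KN, model this market with users who observe congestion and miners who may suspend operation. They characterize the equilibrium and show that the optimal block reward is positive. These theorems assume that users are \emph{impatient}: only the first block matters. KN also formulate a model with patient users, but leave it unsolved. There, they take mining as exogenous, restrict attention to continuous increasing bid functions, assume that the first-order condition is sufficient, and simulate the expected discount factor. On this basis they suggest that their policy conclusions should carry over.

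This paper solves the patient-user model without these restrictions. There are three main results.

First, we characterize bidding for an arbitrary congestion-dependent block arrival rate that is bounded away from zero (Theorem~\ref{thm:UC}). The equilibrium is unique among \emph{all} history-dependent bidding rules, with no assumption of monotonicity, continuity, or stationarity. With arrival rate $\lambda$, block capacity $K$, and discount rate $\rho$, a user who finds mass $t$ of pending requests bids
\[
1-\exp\left(-\frac{\rho t}{e^{\Phi K}-1}\right),\qquad\text{where }\Phi>0\text{ solves }\Phi=\rho+\lambda(1-e^{-\Phi K}).
\]

Second, we let miners choose when to operate. A unique equilibrium exists for every discount rate and every positive share of always-operating miners. Its limit as this share vanishes has a closed form (Theorem~\ref{thm:EO}).

Third, we study the block reward. When welfare is discounted at the users' rate, a unique constant reward implements the first best, and it is strictly positive (Theorem~\ref{thm:W}). The first best is taken over all history-dependent mining policies, and the result holds for every share of always-operating miners below one. The welfare criterion matters, however. If KN's stationary criterion is applied to patient users, there are costs at which every positive reward does worse than none (Proposition~\ref{prop:SW}).

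One restriction remains. As in KN, miners condition their operation on the mass of pending requests. We do not prove uniqueness when miners, too, may condition on the history.

\subsection{Institutional Detail}

Pending Bitcoin requests sit in a publicly observable pool. Miners produce blocks at random times, at a rate proportional to the computing power in operation. The producer of a block fills it with the highest-paying requests and receives their fees together with a block reward, which is scheduled to fall to zero. KN give a fuller account.

\subsection{Related Literature}

\citet{EOB}, \citet{HLM}, and \citet{SK} study fees chosen by users who do not observe the current queue. \citet{APS} find empirically that fees rise with the depth of the pool. \citet{PS} and \citet{BN} consider waiting users under other fee mechanisms. Suspension of mining was pointed out by \citet{CKWN}. It is analyzed by \citet{KS} and \citet{KA} with fee revenue that does not come from a bidding game. Our model, its equilibrium conditions, and the selection by a vanishing share of always-operating miners are those of KN.

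Several ideas come from queueing and risk theory. Equilibria in which each arrival outbids everyone present go back to \citet{Bal}; see \citet{HH}. \citet{GSKR} treat Bitcoin confirmation times as ruin times. For a constant arrival rate, the equation for $\Phi$ and the discount factor $1-\rho/\Phi$ below are classical \citep{GS}. We use the last-visit decomposition that underlies the matrix-geometric method \citep{Neuts}. Threshold policies are known to be optimal in related batch-service queues \citep{DS}. We prove the versions of these facts that we need.

\section{User Competition}\label{sec:UC}

This section treats the \emph{user-competition (UC) model}, in which the block arrival rate is a given function of congestion.

\subsection{Model}

Time $u\ge0$ is continuous, and the pool is empty at time $0$. Users arrive at rate $1$. Each places an irrevocable bid $b\ge0$ on arrival. If her request is validated after a delay $T$, her payoff is $e^{-\rho T}(1-b)$, where $\rho>0$.

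Let $X_u$ be the mass of pending requests. Blocks arrive at rate $h(X_{u-})$, where $h:\R_+\to[\underline h,\lambda]$ is right-continuous with left limits and $\underline h>0$. KN's patient-user model has $h\equiv\lambda$. A block validates the mass $\min\{K,X_{u-}\}$ of highest bids, and the rest stay in the pool. Ties favor the earlier arrival.\footnote{KN exclude tied marginal requests from the block. We fill the block so that the law of $X$ does not depend on the bids. Ties have measure zero in equilibrium.} Thus $X$ rises at unit speed and drops to $[X-K]^+$ at each block.

\subsection{Equilibrium}

\subsubsection{Definition}

A \emph{history} consists of the current time and the finite list of past block times. A \emph{bidding rule} is a measurable map from histories to bids. It determines the pool at every history. As in KN, a single user is negligible, so her deviation does not change anyone else's bid.

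\begin{defn}[Equilibrium, UC Model]
A bidding rule is an \emph{equilibrium} if, at every history, the bid it prescribes maximizes the arriving user's expected payoff, given that all other users follow the rule.
\end{defn}

A \emph{bid function} $\beta$ is the special rule that bids $\beta(t)$ whenever the current mass is $t$.

\subsubsection{Characterization}

Let $T_x$ be the time of the first block that arrives when $X_{u-}<x+K$. Write $\E_t$ for the expectation given initial mass $t$, and set
\[
V(t,x)=\E_t[e^{-\rho T_x}],\qquad g(x)=V(x,x).
\]
If everyone follows a continuous, strictly increasing bid function $\beta$, a user who finds mass $t$ and bids $\beta(x)$ is validated at $T_x$. Her payoff is $(1-\beta(x))V(t,x)$.

Let $G_x(t,s)$ be the expected discounted number of visits to mass $s$ before $T_x$, starting from $t$:
\[
G_x(t,s)=\E_t\sum_{0\le u<T_x:\ X_u=s}e^{-\rho u}.
\]
Put $m(s)=G_0(0,s)$ and define
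\begin{equation}\label{eq:beta}
\gamma(x)=(1-g(x))\frac{h(x+K)m(x+K)}{\int_x^{x+K}h(s)m(s)\,ds},\qquad
\Gamma(t)=\int_0^t\gamma,\qquad \beta^E(t)=1-e^{-\Gamma(t)}.
\end{equation}
A small increase in the bid $\beta(x)$ matters only if a block arrives when the mass is $x+K$. It then replaces the continuation discount factor $g(x)$ by $1$. The ratio in \eqref{eq:beta} measures how likely this event is relative to validation.

\begin{lem}\label{lem:key}
For every $t$ and almost every $x$,
\[
\partial_x\log V(t,x)\ge\gamma(x)\ \text{ if }x<t,\qquad
\partial_x\log V(t,x)\le\gamma(x)\ \text{ if }x>t,
\]
with strict inequalities when $|x-t|<K$. Hence $x=t$ is the unique maximizer of $(1-\beta^E(x))V(t,x)$.
\end{lem}

All proofs are in the Appendix. Lemma~\ref{lem:key} rests on the absence of upward jumps. Starting from $x$, the mass can reach the pivotal level $x+K$ only by passing every lower level at which the user would be validated anyway. Starting from $t>x$, it can avoid some of these levels. A user who bids below the top of the pool is therefore more often pivotal, and she gains by bidding more.

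\begin{thm}\label{thm:UC}
In the UC model, there is a unique equilibrium. At every history with mass $t$, the arriving user bids $\beta^E(t)$.
\end{thm}

Uniqueness is the harder part. A patient user might enter below the top of the pool and wait, and she might be content to do so if later users were expected to do the same. We first show that bids cannot be packed arbitrarily densely. We then look at histories in which the mass below a given bid is nearly as large as it can ever be. There, almost all later users must bid higher, so Lemma~\ref{lem:key} applies approximately. This shows that bids are never packed more densely, in the aggregate, than under $\beta^E$. An envelope argument then rules out higher bids.

\begin{cor}\label{cor:const}
Suppose $h\equiv\lambda$, and let $\Phi$ be the unique positive root of $\Phi=\rho+\lambda(1-e^{-\Phi K})$. Then $g\equiv1-\rho/\Phi$ and
\[
\beta^E(t)=1-e^{-\kappa t},\qquad \kappa=\frac{\rho}{e^{\Phi K}-1}.
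\]
Moreover, $\tilde W(s)=V(x+s,x)$, which does not depend on $x\ge[-s]^+$, is the only locally absolutely continuous solution of
\[
\tilde W'(s)=(\rho+\lambda)\tilde W(s)-\lambda\left(\mathbf 1\{s<K\}+\mathbf 1\{s\ge K\}\tilde W(s-K)\right)
\]
that is bounded on $\R_+$.
\end{cor}

The last statement confirms KN's conjecture that this equation and its limit conditions identify the expected discount factor.

\subsubsection{Comparative Statics}

\begin{prop}\label{prop:cs}
Suppose $h\equiv\lambda$ and $t>0$. The bid $\beta^E(t)$ is strictly decreasing in $\lambda$ and $K$. It tends to $0$ as $\rho\to\infty$ and, if $\lambda K>1$, also as $\rho\to0$.
\end{prop}

Thus, when throughput exceeds demand, fees are not monotone in $\rho$. The impatient-user model, in which fees are positive, is not the limit of the patient-user model as $\rho\to\infty$.

\section{Endogenous Operation}

\subsection{Model}

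In the \emph{endogenous operation (EO) model}, a mass $\eta\in[0,1)$ of miners always operates. The remaining mass $1-\eta$ follows an \emph{operation function} $\sigma:\R_+\to\{0,1\}$, right-continuous with left limits. The block arrival rate is
\[
h(t)=\lambda\big(\eta+(1-\eta)\sigma(t)\big).
\]
Operation costs $c$ per unit of mass and time, so a block costs $c/\lambda$ on average. A block pays its producer the block reward $y$ and the total $M$ of the bids it validates. We allow $y$ to be any real number.

\subsection{Equilibrium}

\subsubsection{Definition}

\begin{defn}[Equilibrium, EO Model]
A bidding rule and an operation function $\sigma$ form an \emph{equilibrium} if the following hold at every history.
\begin{description}
\item[User's Optimality] The prescribed bid maximizes the arriving user's expected payoff.
\item[Miner's Optimality] $\sigma(X)=1$ if $\lambda(M+y)>c$, and $\sigma(X)=0$ if $\lambda(M+y)<c$.
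\end{description}
\end{defn}

\subsubsection{Characterization}

The operation function with \emph{threshold} $t^*$ is $\sigma(t)=\mathbf 1\{t\ge t^*\}$. Let $\beta^E(\cdot,t^*)$ and $V(\cdot,\cdot\,;t^*)$ be the corresponding functions from Section~\ref{sec:UC}. When $\eta=0$, we use them only for $t^*<K$, where the same definitions apply. The fee revenue at the threshold is
\[
M^*(t^*)=\int_{[t^*-K]^+}^{t^*}\beta^E(s,t^*)\,ds.
\]
With $\Phi$ and $\kappa$ as in Corollary~\ref{cor:const}, define
\begin{equation}\label{eq:ghat}
\hat g(l)=\left(1-\frac\rho\Phi\right)\left(1+\frac{e^{\rho l}-1}{1-e^{-\Phi(K-l)}}\right)^{-1},\qquad l\in[0,K).
\end{equation}

\begin{thm}\label{thm:EO}
In the EO model, the following hold.
\begin{enumerate}[(i)]
\item For $\eta>0$, there is a unique equilibrium. Miners use a threshold $t^E$, and users bid $\beta^E(\cdot,t^E)$. The threshold is $0$ if $c/\lambda\le y$, is $+\infty$ if $c/\lambda\ge y+K$, and otherwise is the unique solution of
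\begin{equation}\label{eq:tE}
M^*(t^E)+y=c/\lambda.
\end{equation}
\item Suppose $y<c/\lambda<y+K$. As $\eta\to0$, the threshold and the bid function converge to an equilibrium of the model with $\eta=0$. In this equilibrium, $t^E$ is the unique solution of \eqref{eq:tE} in $(0,K)$, where
\begin{equation}\label{eq:closed}
\beta^E(t,t^*)=
\begin{cases}
1-e^{\rho t}\,\dfrac{\hat g(t^*)}{\hat g(t^*-t)}&\text{if }t\le t^*,\\[1em]
1-e^{\rho t^*}\,\dfrac{\hat g(t^*)}{\hat g(0)}\,e^{-\kappa(t-t^*)}&\text{if }t>t^*.
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

The threshold is unique because $\gamma(x)$ depends only on the distance from $x$ to the threshold. Raising the threshold adds users at the bottom of the pool, which raises the bid at every fixed distance below the threshold. For $\eta=0$, we follow KN and select the limit of the unique equilibria.

\subsection{Welfare}

Suppose that all agents discount at rate $\rho$. Fees then cancel, and we treat the block reward as a transfer. A \emph{policy} is any predictable block arrival rate $h_u\in[\eta\lambda,\lambda]$. Its welfare from initial mass $t$ is
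\begin{equation}\label{eq:welfare}
\E_t\int_0^\infty e^{-\rho u}h_u\left(\min\{X_u,K\}-\frac c\lambda\right)du.
\end{equation}
A policy is \emph{first best} if it maximizes \eqref{eq:welfare} for every $t$. If $c=0$ or $c\ge\lambda K$, the equilibrium with $y=0$ is plainly first best. For the remaining costs, define
\[
S^*(t^*)=\int_{[t^*-K]^+}^{t^*}\big(1-V(s,0;t^*)\big)\,ds.
\]

\begin{thm}\label{thm:W}
In the EO model, let $\eta\in[0,1)$ and $0<c<\lambda K$.
\begin{enumerate}[(i)]
\item The equation $S^*(t^O)=c/\lambda$ has a unique solution, and the threshold $t^O$ is first best.
\item The equilibrium is first best if and only if the block reward equals
\begin{equation}\label{eq:yO}
y^O=\int_{[t^O-K]^+}^{t^O}\big(1-\beta^E(s,t^O)-V(s,0;t^O)\big)\,ds.
\end{equation}
\item $0<y^O<c/\lambda$, and equilibrium welfare from the empty pool is strictly increasing in $y$ on $[0,y^O]$.
\end{enumerate}
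\end{thm}

If a request is not validated now, it may still be validated later. The social value of this prospect, net of the delay imposed on others, is $V(s,0)$, the discount factor of a request with the lowest priority. Immediate validation is therefore worth $1-V(s,0)$ to society, whereas the miner receives $\beta^E(s)$. But $V(s,0)$ is also what the user would get by bidding zero. Since she prefers her equilibrium bid,
\begin{equation}\label{eq:wedge}
V(s,0)\le(1-\beta^E(s))\,g(s)<1-\beta^E(s).
\end{equation}
Every fee thus falls short of the social value of validation, and the optimal reward is the total shortfall.

For $\eta=0$, we have $V(s,0;t^*)=e^{\rho s}\hat g(t^*)$ for $s\le t^*$. The efficient threshold then solves
\[
t^O-\hat g(t^O)\,\frac{e^{\rho t^O}-1}{\rho}=\frac c\lambda.
\]

KN use a different criterion: the stationary mean of the arriving user's gross surplus less the flow cost. For patient users, with $\eta=0$ and $\lambda K>1$, this is
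\[
SW(t^*)=\int_0^\infty\big(g(t)-c\,\mathbf 1\{t\ge t^*\}\big)\psi(t;t^*)\,dt,\qquad t^*\in[0,K),
\]
where $\psi$ is the stationary density of $X$. Under this criterion, the positivity of the optimal reward does not survive patience.

\begin{prop}\label{prop:SW}
Let $\eta=0$ and $\lambda K>1$. There is $\bar c\in(0,\lambda K)$ such that, for $c\in(0,\bar c)$, $SW$ is single-peaked with an interior maximizer. The block reward that induces this maximizer is positive for $c$ near $0$ and negative for $c$ near $\bar c$. In the latter case, every $y>0$ yields a strictly lower value of $SW$ than $y=0$.
\end{prop}

The criterion $SW$ discounts each user's benefit over her wait but leaves the cost undiscounted. It credits at most $1-\rho/\Phi$ for a validation, while a miner can collect a fee close to $1$. Miners may therefore operate too much by this standard.

\section{Conclusion}

With patient users, the dynamic Bitcoin market has a unique equilibrium, in which each user outbids all who are waiting. Fees fall short of the discounted social value of validation because a user can always bid zero and wait. A positive constant block reward corrects miners' incentives exactly. Uniqueness when miners also condition on the history remains open, as does the extension to heterogeneous users.

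\begin{thebibliography}{99}
\bibitem[Aronoff et al.(2026)]{APS} Aronoff, D., K. Praizner, and A. Sabouri (2026): ``A Model and Estimation of the Bitcoin Transaction Fee,'' arXiv:2604.17183.
\bibitem[Babaioff and Nisan(2025)]{BN} Babaioff, M. and N. Nisan (2025): ``On the Welfare of EIP-1559 with Patient Bidders,'' arXiv:2502.20031.
\bibitem[Balachandran(1972)]{Bal} Balachandran, K. R. (1972): ``Purchasing Priorities in Queues,'' \emph{Management Science}, 18, 319--326.
\bibitem[Carlsten et al.(2016)]{CKWN} Carlsten, M., H. Kalodner, S. M. Weinberg, and A. Narayanan (2016): ``On the Instability of Bitcoin without the Block Reward,'' \emph{Proceedings of ACM CCS}, 154--167.
\bibitem[Deb and Serfozo(1973)]{DS} Deb, R. K. and R. F. Serfozo (1973): ``Optimal Control of Batch Service Queues,'' \emph{Advances in Applied Probability}, 5, 340--361.
\bibitem[Easley et al.(2019)]{EOB} Easley, D., M. O'Hara, and S. Basu (2019): ``From Mining to Markets: The Evolution of Bitcoin Transaction Fees,'' \emph{Journal of Financial Economics}, 134, 91--109.
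\bibitem[Gerber and Shiu(1998)]{GS} Gerber, H. U. and E. S. W. Shiu (1998): ``On the Time Value of Ruin,'' \emph{North American Actuarial Journal}, 2, 48--72.
\bibitem[G\"undlach et al.(2024)]{GSKR} G\"undlach, R., I. V. Stoepker, S. Kapodistria, and J. A. C. Resing (2024): ``A Holistic Approach for Bitcoin Confirmation Times \& Optimal Fee Selection,'' arXiv:2402.17474.
\bibitem[Hassin and Haviv(2003)]{HH} Hassin, R. and M. Haviv (2003): \emph{To Queue or Not to Queue}, Kluwer.
\bibitem[Huberman et al.(2021)]{HLM} Huberman, G., J. D. Leshno, and C. Moallemi (2021): ``Monopoly without a Monopolist: An Economic Analysis of the Bitcoin Payment System,'' \emph{Review of Economic Studies}, 88, 3011--3040.
\bibitem[Kamada and Noda(2025)]{KN} Kamada, Y. and S. Noda (2025): ``Dynamic User Competition and Miner Behavior in the Bitcoin Market,'' arXiv:2502.15505.
\bibitem[K{\i}l{\i}\c{c} and Akar(2026)]{KA} K{\i}l{\i}\c{c}, H. S. and N. Akar (2026): ``Capital Costs Protect the Network: Mining Gap Dynamics in Proof-of-Work Blockchains Under a Stochastic Mempool,'' arXiv:2610.22451.
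\bibitem[Kim and Seo(2026)]{KS} Kim, K.-K. and D. Seo (2026): ``Mind the Gap in the Mining Game,'' arXiv:2606.03153.
\bibitem[Neuts(1981)]{Neuts} Neuts, M. F. (1981): \emph{Matrix-Geometric Solutions in Stochastic Models}, Johns Hopkins University Press.
\bibitem[Penna and Schneider(2024)]{PS} Penna, P. and M. Schneider (2024): ``Serial Monopoly on Blockchains with Quasi-patient Users,'' arXiv:2405.17334.
\bibitem[Seo and Kim(2026)]{SK} Seo, D. and K.-K. Kim (2026): ``Strategic Users in a Priority Queue with Bulk Service on Blockchains,'' arXiv:2606.01274.
\end{thebibliography}

\appendix
\part*{Appendix}
\section{Proofs}

\subsection{Preliminaries}\label{app:pre}

Everything in this subsection, and the weak inequalities of Lemma~\ref{lem:key}, also holds if $h$ vanishes on $[0,t^*)$ for some $t^*<K$. Differential equations hold almost everywhere.

Let $\theta=\lambda/(\lambda+\rho)<1$. It bounds the expected discount factor until the next block, so $0<V\le\theta$. Before $T_x$, each block lowers $X$ by exactly $K$. Two visits to the same mass are therefore at least $K$ apart in time, and $G_x\le\bar G:=1/(1-e^{-\rho K})$.

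Since $X$ rises at unit speed, $G_x(t,\cdot)$ is the density of the discounted occupation measure before $T_x$. Hence
\begin{equation}\label{eq:VG}
V(t,x)=\int_0^{x+K}h(s)G_x(t,s)\,ds,
\end{equation}
and $G_x(t,s)=0$ for $s<\min\{t,x\}$. Conditioning on the last block before a visit gives
\[
G_x(t,s)=\mathbf 1\{t\le s\}e^{-\int_t^s(\rho+h)}+\int_x^{\max\{x,s\}}h(r+K)G_x(t,r+K)e^{-\int_r^s(\rho+h)}dr.
\]
So $G_x(t,\cdot)$ is continuous except at $t$. Also, $m$ is positive, integrable, and locally Lipschitz, with
\begin{equation}\label{eq:m}
m'(s)=-(\rho+h(s))m(s)+h(s+K)m(s+K).
\end{equation}
Conditioning on the first block shows that $V$ is uniformly Lipschitz in $t$, with
\begin{equation}\label{eq:Vt}
\partial_tV(t,x)=(\rho+h(t))V(t,x)-h(t)V^*(t-K,x),
\end{equation}
where $V^*(s,x)=1$ if $s<x$ and $V^*(s,x)=V(s,x)$ otherwise.

Let $x\le s\le s'$. The product $G_x(t,s)G_s(s,s')$ counts those visits to $s'$ before $T_x$ that are preceded by a visit to $s$, each through the last such visit. If $t\le s$, this includes all visits to $s'$, because $X$ has no upward jumps. Taking $t=x=0$ gives $G_s(s,s')=m(s')/m(s)$. Therefore
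\begin{equation}\label{eq:last}
\frac{G_x(t,s)}{m(s)}\le\frac{G_x(t,s')}{m(s')}\qquad(x\le s\le s'),
\end{equation}
with equality if $t\le s$. The inequality is strict if $s<t\le s'$, since the direct climb from $t$ to $s'$ is then not counted.

By \eqref{eq:VG},
\begin{equation}\label{eq:g}
g(x)=\frac{1}{m(x)}\int_x^{x+K}hm,\qquad
\gamma(x)=\frac{1-g(x)}{g(x)}\,h(x+K)\,G_x(x,x+K).
\end{equation}
For $s\in[x,x+K]$, we have $e^{-(\rho+\lambda)K}\le G_x(x,s)\le\bar G$. So $\gamma$ lies between two positive constants, and $\beta^E$ is an increasing bijection from $\R_+$ to $[0,1)$. The function $\gamma$ has left limits, and $\gamma(x)$ depends only on $h(x+\cdot)$ restricted to $\R_+$.

Differentiating the first formula in \eqref{eq:g} and using \eqref{eq:m} gives $g'=\gamma g+(\rho+h)g-h$. Hence $U:=(1-\beta^E)g$ satisfies
\begin{equation}\label{eq:U}
U'=(\rho+h)U-h(1-\beta^E).
\end{equation}

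\subsection{Proof of Lemma~\ref{lem:key}}

For $x'<x$, conditioning on the block at $T_x$ gives
\[
V(t,x)-V(t,x')=\int_{x'+K}^{x+K}h(s)G_x(t,s)\big(1-V(s-K,x')\big)\,ds.
\]
Thus $V$ is Lipschitz in $x$ as well. Letting $x'\uparrow x$, we obtain, for almost every $x$,
\[
\partial_xV(t,x)=(1-g(x))h(x+K)G_x(t,x+K).
\]
By \eqref{eq:last} with $s'=x+K$,
\[
\gamma(x)\int_x^{x+K}h(s)G_x(t,s)\,ds\le\partial_xV(t,x),
\]
with equality if $t\le x$ and strict inequality if $x<t<x+K$. If $x<t$, the integral equals $V(t,x)$ by \eqref{eq:VG}. If $x>t$, it equals $V(t,x)-\int_t^xh(s)G_x(t,s)\,ds<V(t,x)$. This proves both inequalities. The last claim follows because $\log(1-\beta^E)=-\Gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:UC}}

\textbf{(Existence)} Call a pool of mass $t$ \emph{regular} if its bids are distributed as the image of Lebesgue measure on $[0,t]$ under $\beta^E$. If all users follow $\beta^E$, every pool is regular. The bid $\beta^E(x)$ then yields $(1-\beta^E(x))V(t,x)$, and a bid $b\ge1$ yields at most zero. By Lemma~\ref{lem:key}, $\beta^E$ is an equilibrium.

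\medskip\noindent
\textbf{(Uniqueness)} Fix an equilibrium. Bidding zero yields a positive payoff, so all bids are below $1$. In Steps 1--4, we measure bids by $q=-\log(1-b)$. A request with bid $q$ then yields $e^{-q}v$, where its \emph{value} $v$ is its expected discount factor.

A request may be actual or placed by a deviator. Its \emph{rank} is the mass of pending requests that it outranks, and its \emph{depth} is $X$ minus its rank. While it is pending, its rank never falls, and between blocks its depth rises at a speed in $[0,1]$. A block validates it if its depth is below $K$, and otherwise reduces its depth by $K$. The \emph{gap} between two pending requests is the difference of their ranks. It never falls while both are pending. Primes refer to the higher of two requests. We use four facts.

\begin{enumerate}[(F1)]
\item If the current mass is $t$ and a request's rank stays in $[x,x']$ while it is pending, then $V(t,x)\le v\le V(t,x')$. Indeed, it is validated between $T_{x'}$ and $T_x$.

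\item A request of depth at least $nK$ needs $n+1$ blocks, so $v\le\theta^{n+1}$. A request of depth at most $d$ is validated if $\lceil d/K\rceil+1$ blocks arrive within time $K/2$. So $v\ge a(d)$, where $a(d)>0$ does not depend on the history.

\item If two requests have validation times $T'\le T$, then
\[
v'-v\ge(1-\theta)\E[e^{-\rho T'};\,T>T'].
\]
In particular, $v'-v\ge(1-\theta)v'$ if the gap is at least $K$.

\item Suppose a user bids $q$, and consider her deviation to $q'>q$. Let $\tilde v$ and $\tilde v'$ be the values of the two requests after a block-free interval of length at most $\Delta$. Then
\[
\tilde v'-\tilde v\le e^{(\rho+\lambda)\Delta}(e^{q'-q}-1)\min\{1,\tilde v+\lambda\Delta\}.
\]
Indeed, optimality gives $v'-v\le(e^{q'-q}-1)v$. Moreover, $v\le\tilde v+\lambda\Delta$, and $v'-v\ge e^{-(\rho+\lambda)\Delta}(\tilde v'-\tilde v)$ because $T'\le T$ on every path.
\end{enumerate}

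\paragraph{Step 1: Every bid is outbid in bounded time.}
We claim that for each $P$ there is $L\ge1$ with the following property. From any history, after a block-free interval of length $L$, the pending bids above $P$ have mass at least $K$.

Consider a block-free interval at whose end, and hence throughout which, this mass is below $K$. Each user arriving in it can secure $e^{-P-1}a(K)$ by bidding $P+1$. By (F2), her actual depth on arrival is below some $d\ge K$ that depends only on $P$.

Let $Q(u)$ be the smallest $q\ge0$ such that the pending bids above $q$ have mass at most $d$ at time $u$. On the interval, $Q$ is nondecreasing and at most $P$, and the user arriving at $u$ bids at least $Q(u)$.

Put $R=d+2K$, and suppose the interval has length at least $nR$. Then it contains some $[u,u+R]$ with $Q(u+R)-Q(u)\le P/n$. Of the users arriving in $[u,u+R]$, a mass of at least $2K$ bids in $[Q(u),Q(u+R)]$. One of them is outranked by a mass of at least $K$ of the others. Let her deviate to $q'=Q(u)+(P+1)/n$. At time $u+R$, the deviating request has depth at most $d$, and its gap to her actual request is at least $K$. By (F2)--(F4),
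\[
(1-\theta)a(d)\le e^{(\rho+\lambda)R}\big(e^{(P+1)/n}-1\big).
\]
This bounds $n$ in terms of $P$ and proves the claim.

\paragraph{Step 2: Bids have bounded density.}
Take two pending requests with bids at most $P$ and gap at least $\mu$, where $\mu\le1$. Consider the present moment, or the moment just after a later block, and suppose the higher request is then pending with depth below $K$. By Step~1, absent a block, its depth reaches $K$ after some time $\ell\le L$.

The discounted probability that the next block validates it is at most $\lambda\ell$. During the last $\min\{\mu,\ell\}$ units of this time, the lower request has depth at least $K$. So the discounted probability that the next block validates only the higher request is at least
\[
\underline h\,e^{-(\rho+\lambda)L}\min\{\mu,\ell\}\ge\underline h\,e^{-(\rho+\lambda)L}\mu\ell/L.
\]
Summing over all such moments and using (F3), we obtain
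\begin{equation}\label{eq:rough}
v'-v\ge\alpha\mu v',\qquad\alpha=(1-\theta)\underline h\,e^{-(\rho+\lambda)L}/(\lambda L).
\end{equation}

Now fix a history $\omega$, and cut its time span into finitely many block-free \emph{windows} of length at most $\Delta$. For a user who bids $q$ and for $q'>q$, let $\mu(q')$ be the gap between her actual request and her deviation to $q'$ at the end of her window. Depths along $\omega$ are bounded, so her $\tilde v$ is bounded below by (F2). For small $\Delta$, (F4) and \eqref{eq:rough} therefore give
\[
\alpha\min\{\mu(q'),1\}\le2(e^{q'-q}-1)\qquad(q'\le P).
\]
Hence there are $\varepsilon_0>0$ and $C$, depending on $P$ but not on $\omega$, such that
\begin{equation}\label{eq:gap}
\mu(q')\le C(q'-q)\qquad\text{for }q<q'\le\min\{q+\varepsilon_0,P\}.
\end{equation}
If a positive mass of users in one window placed the same bid, some of them would violate \eqref{eq:gap} as $q'\downarrow q$. So bids have no atoms, and we may ignore ties from now on.

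The following observation turns bounds on gaps into a bound on the pool.

\begin{quote}
\textbf{Covering claim.} Let $\mathcal A\neq\emptyset$ be the set of users pending at $\omega$ who arrived after a window endpoint $u_0$ and bid in $[p_0,p]$. Let $r$ be the infimum of their bids. Suppose that each of them, with bid $q$, has $\mu(q')\le C'(q'-q)$ for all $q'\in(q,p]$. Then the requests pending at $\omega$ with bids in $[r,p]$, whenever they arrived, have mass at most $C'(p-r)$.
\end{quote}

To prove it, number the windows after $u_0$ by $1,\dots,n$. Let $q_j$ be the infimum of the bids of members of $\mathcal A$ in window $j$, with $q_j=p$ if there are none. Set $r_n=p$ and $r_{j-1}=\min\{r_j,q_j\}$, so that $r_0=r$. Suppose $r_{j-1}<r_j$. Any request pending at $\omega$ with a bid in $(r_{j-1},r_j)$ arrived no later than window $j$, so it was pending at the end of that window. Apply the hypothesis, with $q'=r_j$, to members in window $j$ whose bids tend to $q_j=r_{j-1}$. These requests then have mass at most $C'(r_j-r_{j-1})$. Summing over $j$ proves the claim.

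Apply the claim with $u_0=0$ to subintervals of $[0,P]$ of length at most $\varepsilon_0$. It shows that every pool has density at most $C$ on $[0,P]$. Let $Z_\omega(p)$ be the mass of bids at most $p$ pending at $\omega$, and let
\[
\zeta(p)=\sup_\omega Z_\omega(p).
\]
Then $\zeta$ is finite, nondecreasing, and locally Lipschitz, with $\zeta(0)=0$.

\paragraph{Step 3: A sharp version of \eqref{eq:rough}.}
Fix $z>0$. Suppose that two pending requests have gap at least $\mu$ and that their ranks stay in $[z-\tau,z]$ while they are pending. We claim that
\begin{equation}\label{eq:sharp}
v'-v\ge(1-o(1))\,\gamma(z-)\,\mu v\qquad\text{as }\tau\to0,
\end{equation}
uniformly over $\mu$, the requests, and the history.

Let $\tau<\min\{z,K\}$, put $x=z-\tau$, and let $t\ge x$ be the current mass. Neither request is validated before $T_z$, and $v\le V(t,z)$.

Consider a visit to $x+K$ before $T_z$. Absent a block, the mass climbs to $z+K$. During the climb, the depth of the lower request goes from at most $K$ to at least $K+\mu$, so it spends at least $\mu$ units of time in $[K,K+\mu)$. A block at such a moment validates only the higher request. It leaves a mass in $[x,z]$, so the lower request is then worth at most $g(z)+O(\tau)$ by (F1). Any block during a climb occurs at $T_z$, so different visits give disjoint events. Therefore
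\begin{equation}\label{eq:s1}
v'-v\ge(1-o(1))\,(1-g(z))\,h((z+K)-)\,\mu\,G_z(t,x+K).
\end{equation}

Next, the strong Markov property at the first visit to $s$ gives
\[
G_z(t,s)\le\bar G\,V(t,z)/V(s,z),
\]
and $V(s,z)$ is bounded below on $s\le z+K$. Hence the intervals $[x,z]$ and $[x+K,z+K]$ contribute only $O(\tau)V(t,z)$ to the integral \eqref{eq:VG} for $V(t,z)$. Applying \eqref{eq:last} on the remaining interval $[z,x+K]$,
\begin{equation}\label{eq:s2}
(1-O(\tau))V(t,z)\le\frac{G_z(t,x+K)}{m(x+K)}\int_z^{z+K}hm.
\end{equation}
Since $g$ and $m$ are continuous, \eqref{eq:s1} and \eqref{eq:s2} imply \eqref{eq:sharp}.

\paragraph{Step 4: $\Gamma(\zeta(p))\le p$ for all $p$.}
Suppose instead that $\Gamma(\zeta(P))>(1+\varepsilon)P$ for some $P,\varepsilon>0$. Let $p$ maximize $\Gamma(\zeta(q))-(1+\varepsilon)q$ over $q\in[0,P]$, and put $z=\zeta(p)$. Then $z>0$ and
\begin{equation}\label{eq:touch}
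\Gamma(z)-\Gamma(\zeta(q))\ge(1+\varepsilon)(p-q)\qquad\text{for all }q\le p.
\end{equation}

For small $\tau>0$, choose a history $\omega$ with $Z_\omega(p)>z-\tau^2$. Along $\omega$, the mass $Z(p)$ starts at zero and has no upward jumps. So there is a time $u_0$ at which it equals $z-\tau$ and after which it is at least $z-\tau$. Let $\mathcal A$ be the set of users pending at $\omega$ who arrived after $u_0$ and bid at most $p$, and let $r$ be the infimum of their bids. The set $\mathcal A$ has mass at least $\tau-\tau^2$. By Step~2,
\begin{equation}\label{eq:spread}
p-r\ge(\tau-\tau^2)/C.
\end{equation}

Take a member of $\mathcal A$ who bid $q$ at mass $t$, so that $t\ge z-\tau$. Her rank never exceeds $\zeta(q)$, whereas the bid $p$ would have had rank at least $z-\tau$. By (F1) and optimality,
\[
e^{-q}V(t,\zeta(q))\ge e^{-p}V(t,z-\tau).
\]
If $\zeta(q)\le z-\tau$, Lemma~\ref{lem:key} turns this into $p-q\ge\Gamma(z-\tau)-\Gamma(\zeta(q))$. If $\zeta(q)>z-\tau$, the same inequality is trivial. Together with \eqref{eq:touch}, it gives $\varepsilon(p-q)\le\tau\sup\gamma$. So $p-q=O(\tau)$, uniformly over $\mathcal A$.

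By Step~2, her rank on arrival is then at least $z-O(\tau)$. Her rank, and that of any deviation to $q'\in(q,p]$, thus stays in $[z-O(\tau),z]$. Choose windows that have $u_0$ as an endpoint and are short enough, given $\omega$ and $\tau$. Then \eqref{eq:sharp} and (F4) yield
\[
\mu(q')\le(1+o(1))\frac{q'-q}{\gamma(z-)}\qquad\text{for all }q'\in(q,p].
\]
The covering claim and \eqref{eq:spread} now give
\[
z-\zeta(r)\le\tau^2+Z_\omega(p)-Z_\omega(r)\le(1+o(1))\frac{p-r}{\gamma(z-)}.
\]
Since $\zeta(r)\le z$ and $\zeta(r)\to z$, it follows that $\Gamma(z)-\Gamma(\zeta(r))\le(1+o(1))(p-r)$. For small $\tau$, this contradicts \eqref{eq:touch}.

\paragraph{Step 5: Every user follows $\beta^E$.}
Return to the original scale of bids. By Step~4, the pending bids at most $\beta^E(x)$ never have mass above $x$. By (F1) and Lemma~\ref{lem:key}, the equilibrium payoff at any history with mass $t$ is therefore at most $U(t)$. Equality requires the bid to be $\beta^E(t)$. If the pool is regular, the bid $\beta^E(t)$ secures $U(t)$, so equality holds.

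The empty pool is regular, and a block turns a regular pool into a regular pool. It remains to show that a regular pool of mass $x$ stays regular along a block-free interval of length less than $K$. Let $b(t)$ and $\hat U(t)$ be the equilibrium bid and payoff on this path at mass $t\in[x,x+K)$. Let $\pi_t(b)$ be the payoff there from a bid $b\in[0,1]$. For $s<t$,
\begin{equation}\label{eq:rec}
\pi_s(b)\le A_{st}(1-b)+B_{st}\,\pi_t(b),\qquad
B_{st}=e^{-\int_s^t(\rho+h)},\quad A_{st}=\int_s^th(r)B_{sr}\,dr.
\end{equation}
Equality holds if $b>\beta^E(x)$, because such a bid has depth below $K$ throughout. In all cases, $\pi_s(b)\ge B_{st}\pi_t(b)$. So $\hat U$ is Lipschitz.

The bids at most $\beta^E(x)$ already have the largest possible mass. Hence $b(t)>\beta^E(x)$ for almost every $t$; call these $t$ \emph{good}. Suppose $s<t$ are good and $b(s)>b(t)$. Since $\pi_t(b(t))\ge\pi_t(b(s))$, equality in \eqref{eq:rec} gives $\pi_s(b(t))>\pi_s(b(s))$, a contradiction. So $b$ is nondecreasing on good points. At a good $t$, the pending bids at most $b(t)$ thus have mass $t$, and Step~4 gives $b(t)\ge\beta^E(t)$.

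By \eqref{eq:rec}, for good $s$ and all $t>s$,
\[
\hat U(s)\le A_{st}(1-\beta^E(s))+B_{st}\hat U(t).
\]
Letting $t\downarrow s$, we get $\hat U'\ge(\rho+h)\hat U-h(1-\beta^E)$ almost everywhere. Since $\hat U(x)=U(x)$, comparison with \eqref{eq:U} gives $\hat U\ge U$. Hence $\hat U=U$ and $b(t)=\beta^E(t)$ on all of $[x,x+K)$, so the pool stays regular. Every history is reached by finitely many such intervals and blocks, which completes the proof. \qed

\subsection{Proofs of Corollary~\ref{cor:const} and Proposition~\ref{prop:cs}}

If $h\equiv\lambda$, translation invariance gives $m(s+s')=m(s)m(s')$. Since $m$ is continuous, positive, and integrable, $m(s)=e^{-\Phi s}$ for some $\Phi>0$. By \eqref{eq:m}, $\Phi=\rho+\lambda(1-e^{-\Phi K})$. The right-hand side is concave in $\Phi$ and positive at zero, so the positive root is unique. Substitution in \eqref{eq:g} and \eqref{eq:beta} gives $g=1-\rho/\Phi$ and $\gamma=\kappa$.

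By \eqref{eq:Vt}, $\tilde W$ solves the stated equation. The difference $D$ of two solutions that are bounded on $\R_+$ satisfies
\[
D(s)=\int_{\max\{s,K\}}^\infty\lambda e^{-(\rho+\lambda)(r-s)}D(r-K)\,dr.
\]
Thus $\sup_\R|D|\le\theta\sup_{\R_+}|D|$, and $D=0$.

The root $\Phi$ is strictly increasing in $\lambda$ and $K$, so $\kappa$ is strictly decreasing in both. Since $\Phi>\rho$, we have $\kappa\to0$ as $\rho\to\infty$. If $\lambda K>1$, then $\Phi$ exceeds the positive root $\Phi_0$ of $\Phi_0=\lambda(1-e^{-\Phi_0K})$, so $\kappa\to0$ as $\rho\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:EO}}

\textbf{(i)} Given $\sigma$, Theorem~\ref{thm:UC} shows that users' optimality holds if and only if they follow the corresponding $\beta^E$. At any history with mass $t$, the fee revenue is then $\int_{[t-K]^+}^t\beta^E$. This is continuous and strictly increasing in $t$, with range $[0,K)$. Miners' optimality therefore holds if and only if $\sigma$ has threshold $0$ when $c/\lambda\le y$, threshold $+\infty$ when $c/\lambda\ge y+K$, and a threshold solving \eqref{eq:tE} otherwise.

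Because $\gamma(x)$ depends only on $h(x+\cdot)$, we can write $\gamma(x)=\hat\gamma(t^*-x)$, where $\hat\gamma$ does not depend on $t^*$. Hence
\begin{equation}\label{eq:Mstar}
M^*(t^*)=\int_0^{\min\{t^*,K\}}\left(1-e^{-\int_l^{t^*}\hat\gamma}\right)dl.
\end{equation}
Since $\hat\gamma$ lies between positive constants, $M^*$ is continuous and strictly increasing, with $M^*(0)=0$ and limit $K$. So \eqref{eq:tE} has exactly one solution.

\medskip\noindent
\textbf{(ii)} Let $t^*<K$. On $[t^*,\infty)$, the function $m$ is proportional to $e^{-\Phi s}$, and $\gamma=\kappa$. Rescale $m$ so that $m(t^*)=1$. On $[0,t^*]$, \eqref{eq:m} becomes
\[
m'(s)=-(\rho+\eta\lambda)m(s)+\lambda e^{-\Phi(s+K-t^*)}.
\]
It follows that $\beta^E(t,t^*)$ and $M^*(t^*)$ are continuous in $(\eta,t^*)\in[0,1)\times[0,K)$.

For $\eta=0$ and $x=t^*-l\in[0,t^*]$, the solution gives
\[
m(x)=\frac{e^{\rho l}-e^{-\Phi(K-l)}}{1-e^{-\Phi K}},\qquad
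\int_x^{x+K}hm=\frac\lambda\Phi\left(1-e^{-\Phi(K-l)}\right).
\]
By \eqref{eq:g}, $g(x)=\hat g(l)$. By \eqref{eq:U}, $U(t)=e^{\rho t}\hat g(t^*)$ on $[0,t^*]$. Since $1-\beta^E=U/g$, this proves \eqref{eq:closed}.

Formula \eqref{eq:Mstar} still holds on $[0,K)$, so $M^*$ is strictly increasing there. As $t^*\uparrow K$, we have $\hat g(t^*)\to0$. Thus $\beta^E(t,t^*)\to1$ for each $t\in(0,K)$, and $M^*(t^*)\to K$. So \eqref{eq:tE} has a unique solution in $(0,K)$. By monotonicity in $t^*$ and continuity in $\eta$, it is the limit of the solutions for $\eta>0$, and the bid functions converge as well. In the limit, users optimize by the weak inequalities of Lemma~\ref{lem:key}, and miners optimize by \eqref{eq:tE}. \qed

\subsection{Proof of Theorem~\ref{thm:W}}

Put $k=c/\lambda\in(0,K)$. Finite thresholds are understood to lie below $K$ when $\eta=0$.

\paragraph{Existence of a solution.}
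Moving the threshold by $\varepsilon$ changes $h$ only on an interval of length $\varepsilon$. By coupling, it changes $V$ by at most $\lambda\bar G\varepsilon$. So $S^*$ is continuous, and $S^*(0)=0$. Lemma~\ref{lem:key} gives \eqref{eq:wedge}, and hence
\begin{equation}\label{eq:SM}
M^*(t^*)<S^*(t^*)<K\qquad\text{for }t^*>0.
\end{equation}
Since $M^*$ approaches $K$, there is $t^*>0$ with $S^*(t^*)=k$. Fix such a $t^*$, with arrival rate $h$, and put
\[
w(t)=V(t,0;t^*),\qquad S(t)=\int_{[t-K]^+}^t(1-w).
\]

\paragraph{$S$ is strictly increasing.}
For $t<K$, we have $S'(t)=1-w(t)>0$. For $t>K$, we have $S'(t)=w(t-K)-w(t)$. Start two copies of $X$ at $t-K$ and $t$. Since $h$ is nondecreasing, we can couple them so that the upper copy receives every block of the lower one. They stay $K$ apart until either the lower copy reaches its time $T_0$ or the upper copy receives an extra block, which merges them. In the first case, the upper copy reaches $T_0$ strictly later. In the second, both reach it together. The first case has positive probability, so $w(t-K)>w(t)$.

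\paragraph{Verification.}
Let $J(t)=J_0+\int_0^tw$, so that $S(t)=\min\{t,K\}+J([t-K]^+)-J(t)$. Because $S(t^*)=k$, the function $w+h(S-k)-\rho J$ is locally Lipschitz. By \eqref{eq:Vt}, its derivative $w'+hS'-\rho w$ vanishes. Choose $J_0$ so that the function itself vanishes:
\[
\rho J=J'+h\,(S-k).
\]
The function $J$ is continuously differentiable and Lipschitz, and $X_u\le X_0+u$. For any policy $(h_u)$, Dynkin's formula therefore gives
\[
J(t)=\E_t\int_0^\infty e^{-\rho u}h_u\big(\min\{X_u,K\}-k\big)du
+\E_t\int_0^\infty e^{-\rho u}\big(h(X_u)-h_u\big)\big(S(X_u)-k\big)du.
\]
The last integrand is nonnegative, since $h=\eta\lambda$ where $S<k$ and $h=\lambda$ where $S>k$. It vanishes under the threshold $t^*$, which is therefore first best.

Under any other threshold, the process started at zero climbs into the interval between the two thresholds with positive probability. The last term is then strictly positive. So $t^*$ is the only optimal threshold from the empty pool, and the solution of $S^*(t^*)=k$ is unique. This proves (i). As $k$ was arbitrary, $S^*$ is injective, and hence strictly increasing.

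\paragraph{The block reward.}
By Theorem~\ref{thm:EO}, $t^E=t^O$ if and only if $y=k-M^*(t^O)=S^*(t^O)-M^*(t^O)$. This is \eqref{eq:yO}, which proves (ii). By \eqref{eq:SM} and $M^*(t^O)>0$, we have $0<y^O<k$.

As $y$ rises from $0$ to $y^O$, the equilibrium threshold falls strictly to $t^O$. Take $t^O\le t_1<t_2$ and put $k_i=S^*(t_i)$, so that $k\le k_1<k_2$. Let $D_i$ and $N_i$ be the expected discounted validated mass and number of blocks under $t_i$, starting from the empty pool. Since $t_i$ is the unique optimal threshold at cost $k_i$,
\[
k_1(N_1-N_2)<D_1-D_2<k_2(N_1-N_2).
\]
Thus $N_1>N_2$, and so $D_1-kN_1>D_2-kN_2$. This proves (iii). \qed

\subsection{Proof of Proposition~\ref{prop:SW}}

A density $\psi$ is stationary if upward and downward crossings of each level balance, that is, if $\psi(x)=\int_x^{x+K}h\psi$. The stationary law is unique because the empty pool can be reached from every state. Let $\Phi_0>0$ solve $\Phi_0=\lambda(1-e^{-\Phi_0K})$, and put $n(l)=1-e^{-\Phi_0(K-l)}$. Substitution shows that $\psi(x;t^*)$ is proportional to
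\[
n(t^*-x)\ \text{ for }x\le t^*,\qquad n(0)e^{-\Phi_0(x-t^*)}\ \text{ for }x\ge t^*.
\]
Since $n(0)/\Phi_0=1/\lambda$,
\[
SW(t^*)=\frac{\int_0^{t^*}\hat g\,n+(\hat g(0)-c)/\lambda}{\int_0^{t^*}n+1/\lambda}.
\]
The derivative of $SW$ has the sign of $\hat g(t^*)-SW(t^*)$. This is the sign of $c/\lambda-\hat S(t^*)$, where
\[
\hat S(t)=\int_0^t\big(\hat g(l)-\hat g(t)\big)n(l)\,dl+\frac{\hat g(0)-\hat g(t)}{\lambda}.
\]
By \eqref{eq:ghat}, $\hat g'<0$ on $[0,K)$ and $\hat g(K-)=0$. So $\hat S(0)=0$ and $\hat S'(t)=-\hat g'(t)\big(\int_0^tn+1/\lambda\big)>0$. Moreover, $\int_0^Kn=K-1/\lambda$, which gives
\[
\hat S(K-)\le\hat g(0)\left(\int_0^Kn+\frac1\lambda\right)=\left(1-\frac\rho\Phi\right)K<K.
\]

Put $\bar c=\lambda\hat S(K-)$. For $c\in(0,\bar c)$, $SW$ is single-peaked at the $t\in(0,K)$ with $\hat S(t)=c/\lambda$. The reward that induces this threshold is $\hat S(t)-M^*(t)$.

As $c\to0$, we have $t\to0$. The reward is then positive, because $\hat S'(0)>0$ and $M^*(t)=O(t^2)$. As $c\to\bar c$, we have $t\to K$, and the reward tends to $\hat S(K-)-K<0$. When it is negative, the equilibrium threshold at $y=0$ is positive and lies below the peak. Every $y>0$ lowers the threshold further and hence strictly lowers $SW$. \qed

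\end{document}
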